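\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{d\mathrm{v}}

\title{Albanese maps with weak Fano fibres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and H\"oring proved that the Albanese map of a compact K\"ahler manifold with nef anticanonical bundle is a fibre bundle as soon as its general fibre is weak Fano. We give a short proof of this theorem, based on $L^2$ estimates with Gaussian weights over the universal cover of the torus.
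\end{abstract}

\maketitle

\section{Introduction}

Consider the Albanese map $\pi\colon X\to T$ of a compact K\"ahler manifold with $-K_X$ nef. It is surjective with connected fibres \cite{Zha96, Pau17, Cao13}, and Demailly, Peternell and Schneider predicted much more:

\begin{conjecture}\cite{DPS94, DPS96}
The map $\pi$ is a holomorphic fibre bundle.
\end{conjecture}

For projective $X$ this is a theorem of Cao \cite{Cao19}. The general structure theorem for manifolds with nef anticanonical bundle is due to Cao and H\"oring \cite{CH19} in the projective case, and to Matsumura, Wang, Wu and Zhang \cite{MWWZ25} in the K\"ahler case. This paper gives a new proof of an earlier result, the main theorem of \cite{CH17}:

\begin{theorem}[Cao--H\"oring]\label{thm:main}
Let $\pi\colon X\to T$ be the Albanese map of a compact K\"ahler manifold with $-K_X$ nef. Suppose that $-K_F$ is nef and big for a general fibre $F$. Then $\pi$ is analytically locally trivial.
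\end{theorem}

As in \cite{CH17}, we start from the fact that $\pi$ is a fibration onto a torus. No other property of the Albanese map is used, and neither $X$ nor $T$ is assumed to be projective.

The earlier proofs follow a common pattern. One shows that certain direct images, in our case $E_m:=\pi_*\sO_X(-mK_X)$, are semipositive with vanishing first Chern class. Hermite--Einstein theory and Simpson's work \cite{Sim92} then turn them into local systems; see \cite{DPS94} and, for a recent version, \cite{CDM26}. The proof of Naumann and Wu \cite{NW25} for $F\simeq\PP^d$ also goes through Hermite--Einstein theory. The original proof of Theorem \ref{thm:main} (we refer to the preprint of May 2013) needs in addition a new vanishing theorem to compute the numerical dimension of $-K_X$, a gluing of Bergman kernels along isogenies, the relative anticanonical model, and the finiteness of minimal models.

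Our proof uses none of these tools, and no positivity theorem for direct images. We write $T=V/\Lambda$ and work over the vector space $V$, in three steps.
\begin{enumerate}
\item H\"ormander's estimate gives many sections of $E_m$ on $V$ of growth $e^{\eps|z|^2}$, for every $\eps>0$. By a normal family argument, every non-zero torsion-free quotient of $E_m$ then has a section that is periodic up to a unitary character.
\item This yields a generic frame of $E_m$ on which $\Lambda$ acts by triangular matrices. The same estimate on a fibre product shows that the determinant of the frame has no zeros. So $E_m$ is an iterated extension of flat line bundles, and a flat connection can be written down directly.
\item A parallel frame of $E_m$ defines a meromorphic map $X\times_TV\dashrightarrow V\times F$. Its Jacobian has no zeros by Liouville's theorem, so the constant vector fields of $V$ lift. Their flows trivialise $\pi$.
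\end{enumerate}
Beyond the foundations of complex analytic geometry, we use the two standard theorems recalled below. We also use the Kawamata--Viehweg and base-point free theorems, but only on smooth fibres.

\medskip
\noindent{\bf Attribution.}
The idea that a flat connection on $E_m$ makes the equations of the fibres constant comes from \cite{DPS94, CH17}, and the metrics of Lemma \ref{lem:metric} appear in \cite{CH17}. The determinant on a fibre product is Viehweg's device \cite{Vie95}. It was applied to the Albanese map in \cite{Cao19}, together with Zhang's idea of cancelling $K_X$ against the nef bundle $-K_X$ \cite{Zha05}. The antecedents of Section \ref{sec:torus} are given there. What we believe to be new is the use of Proposition \ref{prop:bloch} and Lemma \ref{lem:det} in place of numerical flatness, and the Jacobian argument of Section \ref{sec:proof}.

\begin{center}
{\bf Notation and terminology}
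\end{center}

A fibration is a proper surjective holomorphic map with connected fibres. Line bundles are written additively. We denote by $\Theta_h$ the real curvature form of a metric $h$, so that $he^{-\varphi}$ has curvature $\Theta_h+\ddbar\varphi$. A class on a compact K\"ahler manifold $(X,\omega)$ is nef if it has smooth representatives $\geq-\eps\omega$ for all $\eps>0$.

Throughout, $T=V/\Lambda$ with $V=\C^r$ and $r\geq1$. We set $\omega_T=\ddbar|z|^2$, write $\dv$ for the Lebesgue measure on $V$, and fix a compact set $K\subset V$ with $K+\Lambda=V$. The pull-back to $V$ of a sheaf $Q$ on $T$ is denoted by $\wt Q$. An element $\lambda\in\Lambda$ acts on its sections by $s\mapsto\lambda^*s$.

\begin{theorem}\cite[Thm.~0.5]{DP04}\label{thm:DP}
Let $\alpha$ be a smooth closed real $(1,1)$-form on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. If its class is nef and $\int_X\alpha^n>0$, then $\alpha+\ddbar\psi\geq c\,\omega$ for some quasi-psh function $\psi$ and some $c>0$.
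\end{theorem}

\begin{theorem}\cite[Thm.~5.1]{Dem82}, \cite[Cor.~5.3]{Dem12}\label{thm:L2}
Let $(Y,\omega_Y)$ be a weakly pseudoconvex K\"ahler manifold, and let $M$ be a line bundle with a singular metric of curvature $\geq c\,\omega_Y$, where $c>0$. Then every $\dbar$-closed $L^2$ form of type $(0,1)$ with values in $K_Y+M$ is the $\dbar$ of an $L^2$ section of $K_Y+M$.
\end{theorem}

\section{Sheaves on a torus}\label{sec:torus}

The two results of this section do not involve $X$.

\begin{definition}
A \emph{Bloch section} of a coherent sheaf $Q$ on $T$ is a non-zero $\sigma\in H^0(V,\wt Q)$ such that $\lambda^*\sigma=\chi(\lambda)\sigma$ for some character $\chi\colon\Lambda\to U(1)$. A vector bundle on $T$ is \emph{triangular} if it has a filtration by subbundles whose graded pieces are unitary flat line bundles.
\end{definition}

\subsection{Existence of Bloch sections}

Let $Q$ be a torsion-free coherent sheaf on $T$. Cover $T$ by finitely many small balls $U_i$ with injections $\alpha_i\colon Q|_{U_i}\to\sO_{U_i}^{\oplus k}$, and choose a subordinate partition of unity $(\rho_i)$. We pull these data back to $V$, and for $s\in H^0(V,\wt Q)$ we set
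$$
|s|:=\sum_i\rho_i\,|\alpha_i(s)|.
$$
This is a continuous function on $V$, which vanishes identically only if $s=0$. We have $|\lambda^*s|=\lambda^*|s|$, and $|fs|=|f|\,|s|$ for $f\in\sO(V)$.

Recall that the spaces of sections of coherent sheaves carry canonical Fr\'echet topologies \cite[Ch.~V, \S6]{GR79}. Convergence is a local property, morphisms of sheaves induce continuous maps, and injective morphisms induce closed embeddings. Applying Montel's theorem to $\alpha_i(s_j)$ on the sets $\{\rho_i>0\}$, we therefore get:
\begin{itemize}
\item[(M)] If the functions $|s_j|$ are locally uniformly bounded, there is a section $s$ such that $|s_j-s|\to0$ locally uniformly along a subsequence.
\end{itemize}

\begin{proposition}\label{prop:bloch}
Suppose that for every $\eps>0$ there is a non-zero $s\in H^0(V,\wt Q)$ with $|s|=O(e^{\eps|z|^2})$. Then $Q$ has a Bloch section.
\end{proposition}

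The first step of the proof imitates Brody's reparametrisation \cite{Bro78}. The second is a form of Bloch's theorem in Floquet theory, cf.\ \cite{Kuc93}. Growth conditions on abelian coverings of projective manifolds are studied in \cite{Bru00}.

\begin{proof}
{\em Step 1. There is a non-zero bounded section.}
Given $\eps$, take $s$ as in the statement. The function $|s|\,e^{-2\eps|z|^2}$ tends to zero at infinity, so it has a positive maximum at some point $a$. Since $|z|^2-|a|^2=|z-a|^2+2\,\mathrm{Re}\langle z-a,a\rangle$, the holomorphic section
$$
s_\eps:=\frac{e^{-4\eps\langle z-a,a\rangle}}{|s|(a)}\,s
\qquad\text{satisfies}\qquad
|s_\eps|\leq e^{2\eps|z-a|^2},\quad |s_\eps|(a)=1.
$$
Translating $s_\eps$ by an element of $\Lambda$, we may assume that $a\in K$. Letting $\eps\to0$ and using (M), we obtain a section with $\sup|s|=1$.

{\em Step 2. There is a common eigenvector.}
By (M), the bounded sections form a Banach space $B_0\neq0$ with norm $\|s\|=\sup|s|$. The lattice acts on it by isometries. Let $\lambda_1,\dots,\lambda_{2r}$ be a basis of $\Lambda$. Suppose that we have found $\chi_1,\dots,\chi_{l-1}\in U(1)$ such that the closed invariant subspace
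$$
B_{l-1}:=\{s\in B_0\mid \lambda_i^*s=\chi_is\ \text{ for } i\leq l-1\}
$$
is non-zero. Let $\chi_l$ be a boundary point of the spectrum of $\lambda_l^*$ on $B_{l-1}$. It is an approximate eigenvalue: there are $s_j\in B_{l-1}$ with $\|s_j\|=1$ and $\|\lambda_l^*s_j-\chi_ls_j\|\to0$. In particular $|\chi_l|=1$. As $\Lambda$ is abelian, these properties persist if we replace each $s_j$ by a translate, so we may assume that $\max_K|s_j|\geq\frac12$. The limit given by (M) is then a non-zero element of $B_l$. By induction $B_{2r}\neq0$.
\end{proof}

\subsection{Connections on triangular bundles}

The next lemma goes back to Matsushima and Morimoto \cite{Mat59, Mor59}, and is a very special case of \cite[\S3]{Sim92}. We include a direct proof.

\begin{lemma}\label{lem:connection}
One can choose a flat holomorphic connection on each triangular bundle so that all morphisms $G^{\otimes l}\to G'$, with $G$ and $G'$ triangular, are parallel.
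\end{lemma}

\begin{proof}
Let $P=P_1\oplus\dots\oplus P_k$ be a sum of unitary flat line bundles, with its flat connection $D$. Let $\theta$ be a strictly upper triangular, $D$-parallel $(0,1)$-form with values in $\mathrm{End}\,P$, such that $\theta\wedge\theta=0$. Then $D+\theta$ is flat, and $\dbar+\theta$ defines a holomorphic bundle $P_\theta$, which we call a \emph{model}. We claim:
\begin{itemize}
\item[$(*)$] The inclusion of the $D$-parallel forms in the Dolbeault complex of $P_\theta$ is a quasi-isomorphism.
\end{itemize}
For $k=1$ this is Hodge theory, since on a flat torus the harmonic forms with values in $P_1$ are the parallel ones. The general case follows by induction, using the five lemma and the subbundle $P_1\subset P_\theta$.

Consider an extension $0\to P_\theta\to G\to P_{k+1}\to0$ with $P_{k+1}$ a unitary flat line bundle. By $(*)$ for the model $P_\theta\otimes P_{k+1}^*$, its class is represented by a $D$-parallel form $\beta$ with $\theta\wedge\beta=0$. So $G$ is the model given by $\left(\begin{smallmatrix}\theta&\beta\\0&0\end{smallmatrix}\right)$. By induction every triangular bundle is isomorphic to a model. We fix one such isomorphism and use the connection $D+\theta$.

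After reordering the summands, duals and tensor products of models are models, compatibly with the connections. By $(*)$ in degree zero, a holomorphic section of a model is killed by $D$ and by $\theta$. Apply this to $(G^*)^{\otimes l}\otimes G'$.
\end{proof}

\section{Structure of the direct image sheaves}\label{sec:direct}

From now on $\pi\colon X\to T$ is as in Theorem \ref{thm:main}. Set $n=\dim X$ and $L=-K_X$. Fix a K\"ahler form $\omega$, and let $h$ be the metric on $L$ given by the volume form $\omega^n$. We put $\wt X=X\times_TV$ and keep the letters $\pi,L,\omega,h$ on $\wt X$.

Let $T^\circ\subset T$ be the Zariski open set of regular values of $\pi$, and let $V^\circ$ be its preimage. The number $(-K_{F_z})^{n-r}$ is the same for all fibres $F_z$ with $z\in V^\circ$. So $-K_{F_z}$ is nef and big, and $F_z$ is projective, being K\"ahler and Moishezon. The Kawamata--Viehweg theorem \cite[Thm.~2.64]{KM98} gives $H^i(F_z,-mK_{F_z})=0$ for $i>0$ and $m\geq0$. By Grauert's theorems, the torsion-free sheaf
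$$
E_m=\pi_*\sO_X(mL)
$$
is coherent, and over $T^\circ$ it is a vector bundle with fibres $H^0(F_z,-mK_{F_z})$. Our goal in this section is to show that $E_m$ is a triangular bundle.

\subsection{Extension with Gaussian growth}

\begin{lemma}\label{lem:metric}
For all $\eps>0$ and $p\geq1$ there are a quasi-psh function $\psi\leq0$ on $X$ and a constant $c>0$ such that
$$
\Theta_h+\ddbar\psi\geq c\,\omega-\eps\,\pi^*\omega_T
\qquad\text{and}\qquad e^{-p\psi}\in L^1(X).
$$
\end{lemma}

\begin{proof}
The classes of $\Theta_h$ and $\pi^*\omega_T$ are nef, and $\int_X\Theta_h^{n-r}\wedge\pi^*\omega_T^r>0$. Hence Theorem \ref{thm:DP} applies to their sum, and gives $\psi_0\leq0$ with $\Theta_h+\ddbar\psi_0\geq c_0\omega-\pi^*\omega_T$ and $c_0>0$. Choose $0<\tau<\min(\eps,1)$ so small that $e^{-p\tau\psi_0}$ is integrable, which is possible by Skoda's lemma \cite[Lemma~5.6]{Dem12}. As $L$ is nef, there is a smooth $\psi_1\leq0$ with $\Theta_h+\ddbar\psi_1\geq-\frac12\tau c_0\,\omega$. Take $\psi=\tau\psi_0+(1-\tau)\psi_1$.
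\end{proof}

In the next statement, $|u|^2_{h_M}$ is the volume form attached to a section $u$ of $K_Y+M$.

\begin{lemma}\label{lem:extension}
Let $q\colon Y\to\Omega$ be a fibration from a K\"ahler manifold $(Y,\omega_Y)$ onto a Stein open set $\Omega\subset V$, and let $Y_0$ be the fibre over a regular value $z_0$. Let $(M,h_M)$ be a smooth hermitian line bundle on $Y$. Let $\varphi$ be a quasi-psh function such that $e^{-\varphi}$ is integrable near $Y_0$ and
$$
\Theta_{h_M}+\ddbar\varphi\geq c\,\omega_Y-\eps\,q^*\omega_T\qquad\text{with } c,\eps>0.
$$
Then for every holomorphic section $u$ of $K_Y+M$ near $Y_0$, there is an $s\in H^0(Y,K_Y+M)$ such that $s=u$ on $Y_0$ and
$$
\int_Y|s|^2_{h_M}\,e^{-\varphi-2\eps|z|^2}<\infty .
$$
\end{lemma}

\begin{proof}
The manifold $Y$ is weakly pseudoconvex, since it is proper over $\Omega$. The metric $h_Me^{-\varphi-\eps|z|^2}|z-z_0|^{-2r}$ has curvature $\geq c\,\omega_Y$. Let $\kappa(z)$ be a cut-off function with small support, equal to $1$ near $z_0$. Then $\dbar(\kappa u)$ is $L^2$ for this metric, so Theorem \ref{thm:L2} gives an $L^2$ section $v$ with $\dbar v=\dbar(\kappa u)$. Near $Y_0$ the section $v$ is holomorphic. It vanishes on $Y_0$, because $|z-z_0|^{-2r}$ is not integrable near any point of $Y_0$. Since $|z-z_0|^{2r}e^{-\eps|z|^2}$ is bounded, $s=\kappa u-v$ has the required properties.
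\end{proof}

\subsection{Triangularity of $\pi_*\sO_X(-mK_X)$}

Fix $m\geq1$ such that $E:=E_m$ is non-zero, and let $N$ be its rank. The analytic set $Z\subset V$ where $\wt E$ is not locally free has codimension at least two. We identify $H^0(V,\wt E)$ with $H^0(\wt X,mL)$.

\begin{lemma}\label{lem:quotient}
Every non-zero torsion-free quotient $Q$ of $E$ has a Bloch section.
\end{lemma}

\begin{proof}
Pick $z_0\in V^\circ$ and a section $u$ of $\wt E$ near $z_0$ with non-zero image in the fibre of $\wt Q$ at $z_0$. Given $\eps>0$, let $\psi$ be given by Lemma \ref{lem:metric} for $\eps/(m+1)$ and $p=m+1$. Apply Lemma \ref{lem:extension} to $\wt X\to V$, with $M=(m+1)L$ and $\varphi=(m+1)\psi\leq0$. We obtain $s\in H^0(V,\wt E)$ whose image $s_Q$ in $\wt Q$ is non-zero, and such that
$$
\int_{\wt X}|s|_h^2\,e^{-2\eps|z|^2}\,\omega^n<\infty .
$$

It remains to bound $|s_Q|$. Consider the map $v\mapsto\alpha_i(v_Q)$ from the Hilbert space of $L^2$ holomorphic sections of $mL$ on $\pi^{-1}(U_i)$ to $\sO(U_i)^{\oplus k}$. Its graph is closed, since the value of $\alpha_i(v_Q)$ at a point of $T^\circ$ is a linear function of the restriction of $v$ to the fibre. Hence
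$$
\sup\,\rho_i|\alpha_i(v_Q)|\leq C\,\|v\|_{L^2(\pi^{-1}(U_i))}.
$$
Applying this to $s$ over all lifts of the balls $U_i$ gives $|s_Q|=O(e^{2\eps|z|^2})$. We conclude by Proposition \ref{prop:bloch}.
\end{proof}

\begin{lemma}\label{lem:det}
Let $s_1,\dots,s_N\in H^0(V,\wt E)$ be such that $s_1\wedge\dots\wedge s_N$ is a Bloch section of the line bundle $\det E=(\bigwedge^NE)^{**}$. Then this section has no zeros.
\end{lemma}

\begin{proof}
Choose a nowhere vanishing section $e$ of $\det\wt E$ on $V$, and write $s_1\wedge\dots\wedge s_N=\vartheta e$. Then $\vartheta\not\equiv0$ is an entire function whose divisor is $\Lambda$-invariant.

{\em Step 1. The fibre product.}
Let $Y^\circ$ be the $N$-fold fibre product of $\pi^{-1}(V^\circ)$ over $V^\circ$. It is a manifold, the projections $p_j\colon Y^\circ\to\wt X$ are submersions, and $\omega_Y=\sum p_j^*\omega$ is a K\"ahler form. Trivialising $K_V$ by $dz_1\wedge\dots\wedge dz_r$, we get $-K_{Y^\circ}=\sum p_j^*L$. Let $h_Y$ be the metric induced by $h$ on this bundle. Consider the sections
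$$
\Delta:=\det(p_j^*s_i),\qquad \delta:=\Delta/\vartheta
$$
of $-mK_{Y^\circ}$, and let $\mu(z)$ be the supremum of $|\delta|$ on the fibre $F_z^N$.

Near any point of $V\setminus Z$ there is a frame $(e_i)$ of $\wt E$ with $e_1\wedge\dots\wedge e_N=e$, and there $\delta=\det(p_j^*e_i)$. So $\delta$ is holomorphic. It is not identically zero on any fibre $F_z^N$, because the $e_i|_{F_z}$ are linearly independent. The same formula shows that
\begin{equation}\label{eq:local}
\mu\ \text{ is bounded near every point of } V\setminus Z.
\end{equation}
The section $\Delta$ depends only on $s_1\wedge\dots\wedge s_N$, and does so linearly, so $|\Delta|$ is $\Lambda$-invariant. As the $|s_i|_h$ are bounded on the compact set $\pi^{-1}(K)$, it follows that
\begin{equation}\label{eq:global}
|\vartheta|\,\mu\ \text{ is bounded on } V^\circ .
\end{equation}

Over $V^\circ$, write $\omega^n=\dv\otimes\eta_z$, with $\eta_z$ a volume form on $F_z$. Up to a constant factor, the volume form on $Y^\circ$ defined by $h_Y$ is $\dv\otimes\eta_z^{\otimes N}$. On the compact manifold $X$ we have $\omega^{n-r}\wedge\pi^*\omega_T^r\leq C\omega^n$, and $\int_{F_z}\omega^{n-r}$ is a positive constant. Therefore
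\begin{equation}\label{eq:volume}
\inf_{z\in V^\circ}\int_{F_z}\eta_z>0 .
\end{equation}

{\em Step 2. An auxiliary entire function.}
Choose a non-zero entire function vanishing on $V\setminus V^\circ$. The complement $\Omega\subset V^\circ$ of its zero set is Stein. Let $q\colon Y\to\Omega$ be the restriction of $Y^\circ$, and let $Y_0$ be the fibre over a point $z_0\in\Omega$. Fix once and for all $0<t<1/m$ such that $|\delta|^{-4t}$ is integrable near $Y_0$.

Given $\eps>0$, let $\psi$ be given by Lemma \ref{lem:metric} for $\eps/N$ and $p=2N$, and set
$$
\varphi:=(1-mt)\sum_jp_j^*\psi+t\log|\delta|^2 .
$$
Since $m\Theta_{h_Y}+\ddbar\log|\delta|^2\geq0$, we have
$$
\Theta_{h_Y}+\ddbar\varphi\ \geq\ (1-mt)\sum_jp_j^*(\Theta_h+\ddbar\psi)\ \geq\ (1-mt)c\,\omega_Y-\eps\,q^*\omega_T .
$$
The functions $p_j^*e^{-2N\psi}$ are locally integrable, so $e^{-\varphi}$ is integrable near $Y_0$ by H\"older's inequality. Now apply Lemma \ref{lem:extension} to $M=-K_Y$ and $u=1$. The resulting holomorphic function on $Y$ is the pull-back of some $f\in\sO(\Omega)$ with $f(z_0)=1$. Using $e^{-\varphi}\geq\mu^{-2t}$ and \eqref{eq:volume}, we get
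$$
\int_\Omega|f|^2\mu^{-2t}e^{-2\eps|z|^2}\,\dv<\infty .
$$
By \eqref{eq:local}, $f$ is $L^2$ near every point of $V\setminus Z$, so it extends holomorphically to $V\setminus Z$. As $Z$ has codimension at least two, $f$ extends to $V$. Now \eqref{eq:global} gives
\begin{equation}\label{eq:growth}
\int_V|f|^2|\vartheta|^{2t}e^{-2\eps|z|^2}\,\dv<\infty .
\end{equation}

{\em Step 3. Jensen's formula.}
The function $|f|^2|\vartheta|^{2t}$ is psh. By \eqref{eq:growth} and the mean value inequality on unit balls,
$$
\log|f|+t\log|\vartheta|\leq\eps(|z|+1)^2+C_\eps .
$$
Let $A(R)$ be the average of $\log|\vartheta|$ on the sphere $|z|=R$. The corresponding average of $\log|f|$ is finite and non-decreasing in $R$. Hence $\limsup_{R\to\infty}A(R)/R^2\leq\eps/t$. Since $t$ and $\vartheta$ do not depend on $\eps$, this upper limit is $\leq0$.

On the other hand, let $\mathfrak n(\rho)$ be the mass of the divisor of $\vartheta$ in the ball $|z|<\rho$. Jensen's formula reads
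$$
A(R)-A(1)=c_r\int_1^R\mathfrak n(\rho)\,\rho^{1-2r}\,d\rho,\qquad c_r>0.
$$
If the divisor were non-zero, its periodicity would give $\mathfrak n(\rho)\geq c'\rho^{2r}$ for large $\rho$, with $c'>0$. Then $A(R)$ would grow at least quadratically, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:triangular}
The sheaf $E$ is a triangular vector bundle.
\end{proposition}

\begin{proof}
We construct saturated subsheaves $0=H_0\subset H_1\subset\dots\subset H_N=E$, with $H_i$ of rank $i$. Given $H_{i-1}$, Lemma \ref{lem:quotient} provides a Bloch section $\sigma_i$ of $E/H_{i-1}$, with character $\chi_i$. The sheaf $\sO_V\sigma_i$ is $\Lambda$-invariant, so it descends to a rank one subsheaf of $E/H_{i-1}$. Let $H_i\subset E$ be the preimage of its saturation. Since $V$ is Stein, $\sigma_i$ lifts to $s_i\in H^0(V,\wt H_i)$. Then $s_1,\dots,s_i$ is generically a frame of $\wt H_i$, and
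\begin{equation}\label{eq:triangular}
\lambda^*s_i-\chi_i(\lambda)s_i\in H^0(V,\wt H_{i-1})\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
Hence $s_1\wedge\dots\wedge s_N$ is a Bloch section of $\det E$. By Lemma \ref{lem:det}, the $s_i$ form a frame of $\wt E$ on $V\setminus Z$. The coefficients of a local section of $\wt E$ in this frame extend across $Z$, and $\wt E$ is torsion-free. So the $s_i$ form a frame on all of $V$. By \eqref{eq:triangular}, the subbundles spanned by $s_1,\dots,s_i$ descend to $T$, and the graded pieces are unitary flat.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a fibre $F=F_{z_0}$ with $z_0\in V^\circ$. By the base-point free theorem \cite[Thm.~3.3]{KM98}, the nef and big divisor $-K_F$ is semiample. So we can fix $m$ such that $|-mK_F|$ is base-point free and defines a birational morphism $\nu\colon F\to F'\subset\PP^{N-1}$. The bundles $E_{lm}$ with $l\geq1$ are triangular by Proposition \ref{prop:triangular}, and we give them the connections of Lemma \ref{lem:connection}.

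\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Step 1. A meromorphic map to the product.}
Let $w=(w_1,\dots,w_N)$ be a parallel frame of $\wt E_m$, viewed as a tuple of sections of $-mK_{\wt X}$. Its restriction $u=(u_1,\dots,u_N)$ to $F$ is a basis of $H^0(F,-mK_F)$, so we may take $\nu=[u]$.

Let $R$ be a homogeneous polynomial of degree $l$ vanishing on $F'$. The multiplication map $E_m^{\otimes l}\to E_{lm}$ is parallel, so $R(w)$ is a parallel section of $\wt E_{lm}$. It vanishes at $z_0$, hence everywhere. Thus $[w]$ maps $\wt X$ meromorphically to $F'$. This map is holomorphic near $F$ and restricts to $\nu$ on $F$, so we can define
$$
\Phi:=(\pi,\ \nu^{-1}\circ[w])\colon\ \wt X\dashrightarrow V\times F .
$$
The map $\Phi$ is holomorphic on an open set $U\subset\wt X$ whose complement is analytic of codimension at least two. It is a local isomorphism at a general point of $F$. Hence its Jacobian $J\in H^0(U,K_{\wt X}-\Phi^*K_{V\times F})$ is not identically zero.

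{\em Step 2. The Jacobian has no zeros.}
View the $u_i$ as sections of $-mK_{V\times F}$. Their pull-backs as tensors,
$$
\Phi^\sharp u_i:=J^{-m}\,(u_i\circ\Phi),
$$
are meromorphic sections of $-mK_{\wt X}$ on $U$. By the definition of $\Phi$ we have
\begin{equation}\label{eq:g}
w=g\cdot\Phi^\sharp u
\end{equation}
for a meromorphic function $g\not\equiv0$ on $U$. The $w_i$ are holomorphic and the $u_i$ have no common zero, so $gJ^{-m}$ is holomorphic. Thus $g$ is holomorphic and vanishes wherever $J$ does. It extends to $\wt X$, and so it is the pull-back of an entire function $g(z)$. It suffices to show that $g$ has no zeros.

Let $\lambda\in\Lambda$. The connection is defined on $T$, so $\lambda^*w=c_\lambda w$ for a constant invertible matrix $c_\lambda$. This matrix preserves $F'$, the closure of the image of $[w]$. Hence $\gamma_\lambda:=\nu^{-1}\circ c_\lambda\circ\nu$ is a birational self-map of $F$. The map $\Phi$ intertwines the action of $\lambda$ on $\wt X$ with $(z,y)\mapsto(z+\lambda,\gamma_\lambda(y))$. Pulling back \eqref{eq:g} by $\lambda$ therefore gives
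$$
g(z)\,c_\lambda u(y)=g(z+\lambda)\,(\gamma_\lambda^\sharp u)(y)
$$
on a non-empty open subset of $V\times F$, and hence identically. Fixing a general $y$, we find that $g(z+\lambda)=b_\lambda\,g(z)$ for a constant $b_\lambda\in\C^*$.

The map $\lambda\mapsto\log|b_\lambda|$ is additive, so it is the restriction of $\mathrm{Re}\,\ell$ for a $\C$-linear form $\ell$ on $V$. Then $|ge^{-\ell}|$ is periodic, and $ge^{-\ell}$ is a non-zero constant by Liouville's theorem. So $g$ has no zeros.

{\em Step 3. Conclusion.}
By Step 2, $\Phi$ is a local isomorphism at every point of $U$. So the vector fields $\partial/\partial z_j$ on $V\times F$ pull back to holomorphic vector fields $\xi_j$ on $U$. They extend to $\wt X$ by Hartogs' theorem, and $d\pi(\xi_j)=\partial/\partial z_j$ everywhere. Since $\pi$ is proper, their flows are complete, and
$$
V\times F\to\wt X,\qquad (a,y)\mapsto\exp(a_1\xi_1)\circ\dots\circ\exp(a_r\xi_r)(y)
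$$
is a biholomorphism lying over the translation $a\mapsto z_0+a$. Hence $\wt X\simeq V\times F$ over $V$, and $\pi\colon X\to T$ is locally trivial.
\end{proof}

\end{document}
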